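\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[lmargin=3cm, rmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eqd}{\stackrel{d}{=}}

\title{Point-to-line last passage percolation and reflecting Brownian motions
with a wall: a pathwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
FitzGerald and Warren identified the invariant measure of $n$ Brownian motions, each
reflected from the one below and the lowest from a wall, with the law of a vector of
point-to-line last passage times with exponential weights. We give a short proof, for
arbitrary negative drifts, in which the weights are built from the Brownian paths and
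the identity holds almost surely. It rests on the reversibility of a single reflected
Brownian motion and on an interchange of two suprema. With integrals in place of
suprema, the same argument proves their generalisation of Dufresne's identity.
\end{abstract}

\paragraph{2020 Mathematics Subject Classification.} 60J65, 60K25, 60K35, 60B20.

\section{Introduction}

A Brownian motion $S$ with drift $-\mu<0$ and variance $\sigma^2$ per unit time has an
exponentially distributed maximum:
\begin{equation}\label{expmax}
 P\Bigl(\sup_{t\geq 0}\bigl(S(t)-S(0)\bigr)>x\Bigr)=e^{-2\mu x/\sigma^2},
 \qquad x\geq 0.
\end{equation}
FitzGerald and Warren \cite{FW} found $n$-dimensional forms of this fact, in which the
exponential variable becomes a last passage time. The purpose of this paper is to derive
them from the one-dimensional case by a short pathwise argument.

Fix $\alpha_1,\ldots,\alpha_n>0$. For $i,j\geq1$ with $i+j\leq n+1$, let $e_{ij}$ be
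independent exponential variables with rates $\alpha_i+\alpha_{n+1-j}$. Write
$\Pi_n(k,l)$ for the set of paths with steps $(1,0)$ and $(0,1)$ that start at $(k,l)$
and end on the line $i+j=n+1$. The \emph{point-to-line last passage times} are
\begin{equation}\label{defG}
 G(k,l)=\max_{\pi\in\Pi_n(k,l)}\sum_{(i,j)\in\pi}e_{ij}.
\end{equation}

\begin{theorem}[\cite{FW}]\label{thm_sup}
Let $H$ be a Brownian motion on $n\times n$ Hermitian matrices with $H(0)=0$ and
$E|H_{ij}(t)|^2=t$, and put $D=\operatorname{diag}(\alpha_1,\ldots,\alpha_n)$. The
largest eigenvalue of $H(t)-tD$ satisfies
\[
 \sup_{t\geq0}\lambda_{\max}(H(t)-tD)\eqd G(1,1).
\]
\end{theorem}

For equal $\alpha_i$ this can be read off, as observed in \cite{FW}, from results of Baik
and Rains \cite{BR} and of Nguyen and Remenik \cite{NR} on the Laguerre orthogonal
ensemble. In general it is a consequence of the main theorem of \cite{FW}, which concerns
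\emph{reflected Brownian motions with a wall}. Let $B_1,\ldots,B_n$ be independent
Brownian motions with unit variance and drifts $-\alpha_1,\ldots,-\alpha_n$. For any path
$S$ we write $S(s,t)=S(t)-S(s)$. The system started from $0\leq y_1\leq\cdots\leq y_n$ is
the Markov process $Y=(Y_1,\ldots,Y_n)$ given by $Y_0=0$ and
\begin{equation}\label{defY}
 Y_k(t)=\max\Bigl\{y_k+B_k(0,t),\ \sup_{0\leq s\leq t}
 \bigl(Y_{k-1}(s)+B_k(s,t)\bigr)\Bigr\}.
\end{equation}

\begin{theorem}[\cite{FW}]\label{thm_main}
The process $Y$ has a unique invariant probability measure, to which it converges in law
from every initial state. A vector $Y^*$ with this law satisfies
\[
 (Y_1^*,\ldots,Y_n^*)\eqd\bigl(G(1,n),\ldots,G(1,1)\bigr).
\]
\end{theorem}

Two routes to Theorem \ref{thm_main} are given in \cite{FW}. The first obtains
determinantal transition densities for both models and uses them to compute the densities
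of the two vectors. The second introduces a diffusion of dimension $n(n+1)/2$, verifies
its invariant density by a calculation with the generator, and takes a zero temperature
limit. An analogue for PushASEP was later proved by FitzGerald \cite{F}.

Our proof runs as follows. In equilibrium the lowest particle is reversible, so it can be
viewed as a reflection performed \emph{backwards} in time. A backward reflection can be
moved past a forward one, and doing so produces exactly one step of the last passage
recursion (Lemma \ref{commute}). After moving it past the other $n-1$ particles we are
left with one row of exponential weights and a system of $n-1$ particles with a wall.
Induction completes the proof. No multidimensional density or generator appears, and
coinciding drifts need no separate treatment. We also get more than an equality in law:
the $e_{ij}$ are explicit functions of the Brownian paths, and the two vectors agree
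almost surely.

Several ingredients are due to others. Lemmas \ref{reversal} and \ref{burke} are the
Brownian version of Burke's theorem, found by Harrison and Williams \cite{HW} and
developed by O'Connell and Yor \cite{OY}. We include the short proof by reversibility,
whose idea goes back to Reich \cite{Reich}. Iterating it to get independent queue lengths
is the usual tandem construction, as in \cite{OY}. Lemma \ref{commute} is a counterpart,
for two lines traversed in \emph{opposite} directions, of the invariance of last passage
values under the Pitman transform \cite{BBO,DOV}. Exchanges of lines traversed in the
same direction have been used to describe stationary measures in \cite{BC,BEMSS}.
Finally, the triangular diffusion in Section 5 of \cite{FW} already has rows that evolve
forwards in time and columns that evolve backwards. What is new here, to our knowledge, is
the use of the backward--forward exchange to remove a particle from the system with a wall.

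The argument also works at finite temperature. Let $W_{ij}$, $i+j\leq n+1$, be independent,
with $1/W_{ij}$ gamma distributed with shape $\alpha_i+\alpha_{n+1-j}$ and rate $1$. The
point-to-line partition functions of the log-gamma polymer \cite{Sep} are
$\zeta(k,l)=\sum_{\pi\in\Pi_n(k,l)}\prod_{(i,j)\in\pi}W_{ij}$.

\begin{theorem}[\cite{FW}]\label{thm_temp}
The unique invariant probability measure of the diffusion
\begin{equation}\label{sde}
 dY_k=dB_k+e^{Y_{k-1}-Y_k}\,dt,\qquad 1\leq k\leq n,\qquad Y_0=0,
\end{equation}
is the law of $\bigl(\log(2\zeta(1,n)),\ldots,\log(2\zeta(1,1))\bigr)$. Moreover,
\begin{equation}\label{dufresne}
 \int_{0=s_0<s_1<\cdots<s_n<\infty}e^{\sum_{i=1}^nB_i(s_{i-1},s_i)}\,ds_1\cdots ds_n
 \eqd 2\zeta(1,1).
\end{equation}
\end{theorem}

The proofs of Theorems \ref{thm_main} and \ref{thm_temp} assume only textbook facts about
one-dimensional diffusions, which are stated in Section \ref{sec_reversal}. To deduce
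Theorem \ref{thm_sup} we also use, as does \cite{FW}, the known representation of the
largest eigenvalue by Brownian last passage percolation. No result of \cite{FW} is used.

\section{Reflected Brownian motions with a wall}\label{sec_wall}

\subsection{The invariant measure}

From now on Brownian motions are indexed by $\mathbb{R}$, and have unit variance unless
stated otherwise. Only their increments matter, and all statements about their laws and
their independence refer to increments. The \emph{past} of $S$ is the family
$(S(s,t):s\leq t\leq0)$.

For $f:\mathbb{R}\to(-\infty,\infty]$, the forward and backward reflections of $S$ from
$f$ are
\begin{equation}\label{defRL}
 R_Sf(t)=\sup_{s\leq t}\bigl(f(s)+S(s,t)\bigr),\qquad
 L_Sf(t)=\sup_{s\geq t}\bigl(f(s)+S(t,s)\bigr).
\end{equation}
The system with a wall, run from time $-\infty$, is $X=(X_1,\ldots,X_n)$ where
\begin{equation}\label{defX}
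 X_0=0,\qquad X_k=R_{B_k}X_{k-1}.
\end{equation}

\begin{proposition}\label{stationary}
The vector $X(0)$ is almost surely finite. Its law is the unique invariant probability
measure of $Y$, and is the limiting law of $Y(t)$ from every initial state.
\end{proposition}

\begin{proof}
This is the standard argument of starting in the distant past. For $j\leq k$ and
$T\geq0$ let
\begin{equation}\label{defM}
 M_{jk}(T)=\sup_{-T=t_{j-1}\leq t_j\leq\cdots\leq t_k=0}\ \sum_{i=j}^kB_i(t_{i-1},t_i).
\end{equation}
The law of large numbers gives $\sup_{-T\leq t\leq0}|B_i(t,0)-\alpha_it|=o(T)$, and so
$M_{jk}(T)\leq-T\min_i\alpha_i+o(T)$ almost surely. Hence
$X_k(0)=\sup_{T\geq0}M_{1k}(T)$ is finite. If the system \eqref{defY} is started from $y$
at time $-T$, its $k$-th coordinate at time $0$ is
\[
 \max\Bigl\{\sup_{0\leq u\leq T}M_{1k}(u),\ \max_{j\leq k}\bigl(y_j+M_{jk}(T)\bigr)\Bigr\},
\]
which tends to $X_k(0)$ as $T\to\infty$. This proves the convergence, and shows that no
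other law can be invariant. Splitting the supremum in \eqref{defX} at time $0$ shows that
$X$ satisfies \eqref{defY} with $y=X(0)$. Since $X$ is stationary and $X(0)$ depends only
on the pasts of the $B_i$, the law of $X(0)$ is invariant.
\end{proof}

The value of the variance played no role in this proof.

\subsection{Time reversal}\label{sec_reversal}

Let $S$ be a Brownian motion with drift $-\mu<0$ and variance $\sigma^2$. Then $q=R_S0$
is a stationary reflected Brownian motion, and $q(0)$ is exponential with rate
$2\mu/\sigma^2$ by \eqref{expmax}. We need two classical facts.

First, $q$ is \emph{reversible}: $(q(-t))_{t\in\mathbb{R}}\eqd(q(t))_{t\in\mathbb{R}}$.
Indeed, a regular diffusion on an interval has a symmetric transition density with respect
to its speed measure \cite[Section 4.11]{IM}. Here the speed measure is a multiple of
$e^{-2\mu x/\sigma^2}dx$ on $[0,\infty)$, and hence of the law of $q(0)$.

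Second, Skorokhod's equation \cite[Chapter VI]{RY} recovers $S$ from $q$ and its local
time at zero: almost surely, for all $s\leq t$,
\begin{equation}\label{skorokhod}
 S(s,t)=q(s,t)-\ell(s,t),\qquad
 \ell(s,t)=\lim_{\epsilon\downarrow0}\frac{\sigma^2}{2\epsilon}
 \int_s^t1_{\{q(u)<\epsilon\}}\,du.
\end{equation}

\begin{lemma}\label{reversal}
The path $S'=S-2q$ has the same law as $S$, and $q=L_{S'}0$ almost surely. In particular
$q(0)$ is independent of the past of $S'$.
\end{lemma}

\begin{proof}
Let $\check q(t)=q(-t)$, and let $\check S$ be obtained from $\check q$ by the formula
\eqref{skorokhod}. By reversibility $(\check q,\check S)\eqd(q,S)$. Thus $\check S$ has
the law of $S$, and $\check q=R_{\check S}0$. The local time of $\check q$ on $[-t,-s]$
is $\ell(s,t)$, so
\[
 \check S(-t,-s)=-q(s,t)-\ell(s,t)=S(s,t)-2q(s,t)=S'(s,t).
\]
Therefore $S'$ has the law of $S$, and
$q(s)=\check q(-s)=\sup_{t\geq s}\check S(-t,-s)=L_{S'}0(s)$. In particular $q(0)$ is a
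function of the increments of $S'$ after time $0$.
\end{proof}

\begin{lemma}\label{burke}
Let $A$ and $B$ be independent Brownian motions with negative drifts $-a$ and $-b$, and put
\[
 q=R_{A+B}0,\qquad A'=A-q,\qquad B'=B-q.
\]
Then $(A',B')\eqd(A,B)$, and $q=L_{A'+B'}0$ almost surely. The variable $q(0)$, the past
of $A'$ and the past of $B'$ are mutually independent, and are functions of the pasts of
$A$ and $B$.
\end{lemma}

\begin{proof}
The sum $S=A+B$ and the difference $A-B$ are independent. Passing to $(A',B')$ keeps the
difference and replaces $S$ by $S-2q$, which is a function of $S$. Lemma \ref{reversal}
now gives the first two claims. They imply the independence, because $q(0)$ is a function
of the increments of $A'+B'$ after time $0$. The last claim holds because $q(t)$ is
determined by the increments of $S$ before time $t$.
\end{proof}

\section{Point-to-line last passage percolation}\label{sec_lpp}

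\subsection{Removing a particle}

The next proposition expresses the system with $n$ particles as one row of last passage
percolation applied to a system with $n-1$ particles.

\begin{proposition}\label{remove}
One can construct from $B_1,\ldots,B_n$ random variables $E_1,\ldots,E_n$ and independent
Brownian motions $B_2',\ldots,B_n'$, with drifts $-\alpha_2,\ldots,-\alpha_n$, such that:
\begin{enumerate}[(i)]
 \item $E_1,\ldots,E_n$ and the pasts of $B_2',\ldots,B_n'$ are mutually independent, and
 are functions of the pasts of $B_1,\ldots,B_n$;
 \item $E_k$ is exponential with rate $\alpha_1+\alpha_k$;
 \item if $X_1'=0$ and $X_k'=R_{B_k'}X_{k-1}'$ for $k\geq2$, then almost surely
 \[
  X_1(0)=E_1,\qquad X_k(0)=E_k+\max\{X_{k-1}(0),X_k'(0)\}\quad\text{for }2\leq k\leq n.
 \]
\end{enumerate}
\end{proposition}

The recursion in (iii) comes from a deterministic identity.

\begin{lemma}\label{commute}
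Let $A,B,q$ be real functions on $\mathbb{R}$, put $A'=A-q$ and $B'=B-q$, and suppose that
$q=R_{A+B}0=L_{A'+B'}0$. Then for every $f$,
\[
 R_BL_Af=q+\max\{L_Af,\,R_{B'}f\}=L_{A'}R_{B'}f.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{remove}]
Let $q_1=R_{B_1}0=X_1$ and $A_1=B_1-2q_1$. For $k=2,\ldots,n$ define
\[
 q_k=R_{A_{k-1}+B_k}0,\qquad A_k=A_{k-1}-q_k,\qquad B_k'=B_k-q_k,
\]
and for every $k$ put $E_k=q_k(0)$. We show by induction on $k$ that:
\begin{enumerate}[(a)]
 \item $B_2',\ldots,B_k',A_k,B_{k+1},\ldots,B_n$ are independent Brownian motions, where
 $A_k$ has drift $-\alpha_1$ and $B_j'$ has drift $-\alpha_j$;
 \item the pasts of these $n$ paths and the variables $E_1,\ldots,E_k$ are mutually
 independent, and are functions of the pasts of $B_1,\ldots,B_n$;
 \item $X_k=L_{A_k}X_k'$ (see Figure \ref{ladder}).
\end{enumerate}
For $k=1$ this is Lemma \ref{reversal} applied to $B_1$. To pass from $k-1$ to $k$, apply
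Lemma \ref{burke} to $(A_{k-1},B_k)$. In the list (a), this pair is replaced by
$(A_k,B_k')$, a function of it with the same law. In the list (b), the pasts of $A_{k-1}$
and $B_k$ are replaced by three independent functions of them, namely $E_k$ and the pasts
of $A_k$ and $B_k'$. So (a) and (b) persist. Lemma \ref{burke} also supplies the hypothesis
of Lemma \ref{commute}, and taking $f=X_{k-1}'$ there gives
\begin{equation}\label{square}
 X_k=R_{B_k}L_{A_{k-1}}X_{k-1}'=q_k+\max\{X_{k-1},X_k'\}=L_{A_k}X_k'.
\end{equation}
This proves (c).

Now (i) follows from (b) with $k=n$, and (iii) is \eqref{square} at time $0$. For (ii), use
\eqref{expmax} with $(\mu,\sigma^2)=(\alpha_1,1)$ if $k=1$, and with
$(\mu,\sigma^2)=(\alpha_1+\alpha_k,2)$ if $k\geq2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzcd}[column sep=large, row sep=large]
 0=X_1' \arrow[r,"R_{B_2'}"] \arrow[d,"L_{A_1}"']
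 & X_2' \arrow[r,"R_{B_3'}"] \arrow[d,"L_{A_2}"']
 & \cdots \arrow[r,"R_{B_n'}"]
 & X_n' \arrow[d,"L_{A_n}"'] \\
 X_1 \arrow[r,"R_{B_2}"']
 & X_2 \arrow[r,"R_{B_3}"']
 & \cdots \arrow[r,"R_{B_n}"']
 & X_n
\end{tikzcd}
\caption{The left edge is Lemma \ref{reversal} and each square is Lemma \ref{commute}.}
\label{ladder}
\end{figure}

\begin{proof}[Proof of Lemma \ref{commute}]
Interchanging the two suprema in each composition gives
\begin{align*}
 R_BL_Af(t)&=\sup_{s\in\mathbb{R}}\bigl(f(s)+K(s,t)\bigr),
 &K(s,t)&=\sup_{u\leq\min(s,t)}\bigl(A(u,s)+B(u,t)\bigr),\\
 L_{A'}R_{B'}f(t)&=\sup_{s\in\mathbb{R}}\bigl(f(s)+K'(s,t)\bigr),
 &K'(s,t)&=\sup_{u\geq\max(s,t)}\bigl(B'(s,u)+A'(t,u)\bigr).
\end{align*}
In each kernel, take the increment between $s$ and $t$ outside the supremum. By hypothesis,
what remains is a value of $q$. Thus
\begin{align*}
 K(s,t)&=q(s)+B(s,t)=q(t)+B'(s,t)=K'(s,t)&&\text{if }s\leq t,\\
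 K(s,t)&=q(t)+A(t,s)=q(s)+A'(t,s)=K'(s,t)&&\text{if }s\geq t,
\end{align*}
where the middle equalities are the definitions of $B'$ and $A'$. Hence the two
compositions agree. The supremum of $f(s)+K(s,t)$ over $s\leq t$ is $q(t)+R_{B'}f(t)$, and
over $s\geq t$ it is $q(t)+L_Af(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{stationary} it is enough to prove the following. There are independent
exponential variables $e_{ij}$ with rates $\alpha_i+\alpha_{n+1-j}$, which are functions of
the pasts of $B_1,\ldots,B_n$, such that almost surely
\begin{equation}\label{as}
 X_k(0)=G(1,n+1-k),\qquad1\leq k\leq n.
\end{equation}
We use induction on $n$. Apply Proposition \ref{remove} and take $e_{1,n+1-k}=E_k$ as the
first row. It has the required rates, and for $n=1$ there is nothing more to prove.

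For $n\geq2$, the process $(X_2',\ldots,X_n')$ is the system \eqref{defX} driven by
$B_2',\ldots,B_n'$. The inductive hypothesis provides an array
$(e_{ij}':i+j\leq n)$ for it, with rates $\alpha_{i+1}+\alpha_{n+1-j}$. This array is a
function of the pasts of $B_2',\ldots,B_n'$, so by Proposition \ref{remove}(i) it is
independent of the first row. Put $e_{i+1,j}=e_{ij}'$. The full array then has the
required law, it is a function of the pasts of $B_1,\ldots,B_n$, and
$X_k'(0)=G(2,n+1-k)$ for $k\geq2$. Splitting paths according to their first step gives
\[
 G(1,n)=e_{1n},\qquad G(1,j)=e_{1j}+\max\{G(1,j+1),G(2,j)\}\quad\text{for }j<n.
\]
With $j=n+1-k$ this is the recursion of Proposition \ref{remove}(iii), and \eqref{as}
follows.
\end{proof}

\section{Finite temperature}

We now replace each supremum $\sup_s g(s)$ over time variables by $\log\int e^{g(s)}ds$,
and each maximum $\max\{x,y\}$ by $\log(e^x+e^y)$. So in this section, for measurable $f$,
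\[
 R_Sf(t)=\log\int_{-\infty}^te^{f(s)+S(s,t)}\,ds,\qquad
 L_Sf(t)=\log\int_t^{\infty}e^{f(s)+S(t,s)}\,ds,
\]
and $X$ is defined by \eqref{defX} with these operators.

\begin{proof}[Proof of Theorem \ref{thm_temp}]
We go through the steps of Sections \ref{sec_wall} and \ref{sec_lpp} in order.

\emph{The invariant measure.} Equation \eqref{sde} says that $e^{Y_k-B_k}$ has derivative
$e^{Y_{k-1}-B_k}$. Its solution from $y\in\mathbb{R}^n$ is therefore
\[
 e^{Y_k(t)}=e^{y_k+B_k(0,t)}+\int_0^te^{Y_{k-1}(s)+B_k(s,t)}\,ds,
\]
which is the new form of \eqref{defY}. For $T\geq1$ the new $M_{jk}(T)$ exceeds the old one
by at most $n\log T$, so it is still at most $-T\min_i\alpha_i+o(T)$. Proposition
\ref{stationary} follows as before.

\emph{Time reversal.} The process $q=R_S0$ is the stationary solution of
$dq=dS+e^{-q}dt$. Hence $S(s,t)=q(s,t)-\ell(s,t)$ with
$\ell(s,t)=\int_s^te^{-q(u)}du$. The speed measure of this diffusion is a multiple of
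\[
 \exp\bigl(-2(\mu x+e^{-x})/\sigma^2\bigr)\,dx,\qquad x\in\mathbb{R},
\]
and is finite. By the symmetry of the transition density its normalisation is a reversible
invariant law, and by uniqueness this is the law of $q(0)$. The proofs of Lemmas
\ref{reversal} and \ref{burke} now apply with the new $\ell$. A change of variables shows
that $2e^{-q(0)}/\sigma^2$ is gamma distributed with shape $2\mu/\sigma^2$ and rate $1$.
This is Dufresne's identity \cite{Duf}, and it takes the place of \eqref{expmax}. (In this
form the two lemmas are due to Matsumoto and Yor \cite{MY} and O'Connell and Yor \cite{OY}.)

\emph{Removing a particle.} The proof of Lemma \ref{commute} uses three operations:
interchanging two suprema, taking out an additive constant, and splitting a supremum at $t$.
For continuous $A,B,q$ all three are valid for the integrals, the first by Tonelli's
theorem. So Proposition \ref{remove} holds with (i) unchanged. Part (ii) now says that
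$W_{1n}=\frac12e^{E_1}$ and $W_{1,n+1-k}=e^{E_k}$, $k\geq2$, have the laws required of the
first row of the polymer. Part (iii) becomes
\[
 e^{X_1(0)}=2W_{1n},\qquad
 e^{X_k(0)}=W_{1,n+1-k}\bigl(e^{X_{k-1}(0)}+e^{X_k'(0)}\bigr).
\]
Since $\zeta(1,n)=W_{1n}$ and $\zeta(1,j)=W_{1j}(\zeta(1,j+1)+\zeta(2,j))$ for $j<n$, the
induction of Section \ref{sec_proof} gives $e^{X_k(0)}=2\zeta(1,n+1-k)$ for all $k$. This
proves the first assertion.

For \eqref{dufresne}, expand \eqref{defX} as
\[
 e^{X_n(0)}=\int_{t_0<\cdots<t_{n-1}<t_n=0}e^{\sum_{i=1}^nB_i(t_{i-1},t_i)}\,
 dt_0\cdots dt_{n-1},
\]
and substitute
\begin{equation}\label{flip}
 s_i=-t_{n-i},\qquad\tilde B_i(s,t)=B_{n+1-i}(-t,-s).
\end{equation}
The $\tilde B_i$ are independent Brownian motions with drifts $-\alpha_{n+1-i}$, so we
obtain the left side of \eqref{dufresne} with the parameters in reverse order. Reversing
the parameters amounts to transposing the array $(W_{ij})$, which does not change
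$\zeta(1,1)$.
\end{proof}

\section{The largest eigenvalue}

We return to the operators \eqref{defRL} and deduce Theorem \ref{thm_sup}. The link with
random matrices is the following result; see Assiotis, O'Connell and Warren
\cite[Section 3.5]{AOW}. If $\tilde B_1,\ldots,\tilde B_n$ are independent Brownian motions
with drifts $\mu_1<\cdots<\mu_n$, then
\begin{equation}\label{eigen}
 \Bigl(\sup_{0=s_0\leq\cdots\leq s_n=t}\ \sum_{i=1}^n\tilde B_i(s_{i-1},s_i)\Bigr)_{t\geq0}
 \eqd\Bigl(\lambda_{\max}\bigl(H(t)+t\operatorname{diag}(\mu_1,\ldots,\mu_n)\bigr)
 \Bigr)_{t\geq0}.
\end{equation}
The ordering of the drifts is removed by the known invariance under the Pitman transform
\cite{BBO,DOV}. For completeness we prove the form that we need.

\begin{lemma}\label{symmetry}
The law of $X_n(0)$ is a symmetric function of $\alpha_1,\ldots,\alpha_n$.
\end{lemma}

\begin{proof}
It suffices to exchange $\alpha_k$ and $\alpha_{k+1}$ when $\alpha_k<\alpha_{k+1}$. Put
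$A=B_k$, $B=B_{k+1}$, $S=B-A$ and $q=R_S0$. Since $S$ is independent of $A+B$, Lemma
\ref{reversal} gives $(A+q,B-q)\eqd(A,B)$. It is therefore enough to show that
$R_BR_A=R_{A+q}R_{B-q}$. For $s\leq u\leq t$, equation \eqref{skorokhod} gives
\begin{align*}
 A(s,u)+B(u,t)&=A(s,t)+q(t)-q(u)-\ell(u,t),\\
 (B-q)(s,u)+(A+q)(u,t)&=A(s,t)+q(t)-q(u)-\ell(s,u).
\end{align*}
Both lines have maximum $A(s,t)+q(t)-\min_{[s,t]}q$ over $u\in[s,t]$. Indeed, if $q$ has no
zero in $[s,t]$ then the local times vanish. Otherwise take $u$ to be the last zero in the
first line and the first zero in the second. Adding $f(s)$ and taking the supremum over
$s\leq t$ shows that the two operators agree on every $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sup}]
We reverse time as in \cite{BFPSW,FW}. Suppose first that $\alpha_1<\cdots<\alpha_n$. The
substitution \eqref{flip} turns the process $M_{1n}$ of \eqref{defM} into the left side of
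\eqref{eigen}, with $\mu_i=-\alpha_{n+1-i}$. The law of $H$ is invariant under conjugation
by permutation matrices, so the order of the entries of $D$ is immaterial. By \eqref{as},
\[
 \sup_{t\geq0}\lambda_{\max}(H(t)-tD)\eqd\sup_{T\geq0}M_{1n}(T)=X_n(0)=G(1,1).
\]
Lemma \ref{symmetry} extends this to distinct $\alpha_i$ in any order. Finally, the left
side is non-increasing in each $\alpha_i$, and the law of $G(1,1)$ is continuous in
$\alpha$. Approximating a general $\alpha$ from above and from below by vectors with
distinct entries completes the proof.
\end{proof}

\end{document}
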